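# Progressions in increasing continued fractions: the dimension for every pattern and a zero–infinity law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakajima, Takahasi and Wang found the Hausdorff dimension of two families of sets of continued fractions whose strictly increasing digits contain long arithmetic progressions. We determine the Hausdorff measure of these sets at the critical dimension. We also prove a dimension formula for every family of patterns of arithmetic or polynomial progressions, under any lower bound on the growth of the digits. Finally, we compute the dimension when the digits are only required to be distinct.

## 1. Introduction

Let $a_n=a_n(x)$ be the partial quotients (digits) of an irrational $x\in(0,1)$. Let $J$, $\Lambda$, $E$ and $\Omega$ be the sets of $x$ whose digits are, respectively, strictly increasing, non-decreasing, pairwise distinct, and tending to infinity. We write $\dim$ for Hausdorff dimension, $\mathcal H^s$ for Hausdorff measure, and AP for arithmetic progression.

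Take positive integers $\nu_n\to\infty$, $\ell_k\to\infty$ and $\sigma_k$ with $\sigma_{k+1}\ge\sigma_k+\ell_k$. Put
$$F_\nu=\{x: a_n,\dots,a_{n+\nu_n-1}\text{ is an AP for infinitely many }n\},$$
$$G_{\sigma,\ell}=\{x: a_{\sigma_k},\dots,a_{\sigma_k+\ell_k-1}\text{ is an AP for all large }k\},$$
and $\alpha=\liminf \nu_n/n$.

### Known results

Good [Go] proved $\dim\Omega=1/2$, and Ramharter [Ra] proved $\dim J=1/2$. Tong and Wang [TW] showed that the points of $J$ whose digits contain arbitrarily long APs still have dimension $1/2$. The transference theorems of [NT1, NT2, GOQZ] also concern patterns that cause no loss of dimension.

The best quantitative results known to me are those of Nakajima, Takahasi and Wang [NTW]:
$$\dim(J\cap F_\nu)=\frac1{2(1+\alpha)},\qquad \dim (J\cap G_{\sigma,\ell})=\frac{\beta-1}{2\beta}.\tag{1.1}$$
There $\nu$ is increasing, $\ell_k=k$, and the limit $\beta=\lim(\sigma_{k+1}-\sigma_k)/k\in[1,\infty]$ is assumed to exist.

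With no progressions imposed, the condition $a_n\ge \exp(b^n)$, $b>1$, gives dimension $1/(1+b)$. This is due to Łuczak [Lu] and Feng, Wu, Liang and Tseng [FWLT]; see [FMSW] for monotone digits.

A commented-out passage in the arXiv source of [NTW] asks for analogues of (1.1) in $\Lambda$, in $E$, and under a growth condition $a_n\ge\psi(n)$. We answer all three questions.

### New results

Fix $d\ge2$, write $\nabla a_n=a_n-a_{n-1}$, and let
$$Z(x)=\{n>d:\nabla^da_n(x)=0\}.$$
The digits $a_p,\dots,a_q$ are consecutive values of a polynomial of degree less than $d$ exactly when $[p+d,q]\subset Z(x)$. APs correspond to $d=2$.

A *pattern* is any set $A\subset\{d+1,d+2,\dots\}$. Its *runs* are its maximal intervals. For a family $\mathcal A$ of patterns, possibly uncountable, put
$$X(\mathcal A)=\{x: A\subset Z(x)\text{ for some }A\in\mathcal A\}.$$
Fix any function $\psi:\mathbb N\to[e,\infty)$. Let $J_\psi$ and $\Lambda_\psi$ consist of the points of $J$ and $\Lambda$ with $a_n\ge\psi(n)$ for all large $n$. For constant $\psi$ we have $J_\psi=J$.

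Given a pattern $A$, let $f_n=0$ for $n\in A$ and $f_n=1$ otherwise. For $0<s<1/2$ define
$$\Phi(n)=\sum_{i=1}^nf_i,\qquad \theta(A)=\liminf_{n\to\infty}\frac{\Phi(n)}n,\qquad P_n=\Phi(n)-2sn,$$
$$M_n=\inf_{m\ge n}P_m,\qquad K_n=\prod_{i=1}^n\Big(1+\frac{M_i-M_{i-1}}s\Big).$$
If $M_0=-\infty$, put $K_n=1$ for all $n$ instead. Call $A$ **$s$-admissible** if
$$\sum_n\frac{\log n}{K_n}<\infty\qquad\text{and}\qquad \log\psi(n)=O(K_n).$$
We use the convention $\sup\emptyset=0$.

**Theorem A.** For every $\mathcal A$ and every $\psi$,
$$\dim (J_\psi\cap X(\mathcal A))=\dim(\Lambda_\psi\cap X(\mathcal A))=\sup\{s\in(0,\tfrac12):\text{some }A\in\mathcal A\text{ is $s$-admissible}\}.$$

Say that $A$ has *long runs* if it has infinitely many runs and, for some $c>0$, the length $r_k$ and the last element $h_k$ of the $k$-th run satisfy $r_k\ge h_k^{2c}$ for all large $k$.

**Theorem B.** Let $0<s<1/2$.

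1. If some $A\in\mathcal A$ is $s$-admissible, then $\mathcal H^s(J_\psi\cap X(\mathcal A))=\infty$.
2. If none is, and every $A\in\mathcal A$ has long runs, then $\mathcal H^s(J_\psi\cap X(\mathcal A))=0$.

The points we construct satisfy $a_n\ge\psi(n)$ for every $n$, so both theorems also hold under that stronger requirement.

To state a closed form, put
$$\lambda=\frac{1-s}s,\qquad \kappa=\kappa(s)=\frac{\log\lambda}{1-2s}=2\sum_{j\ge0}\frac{(1-2s)^{2j}}{2j+1},$$
$$D(\theta,b)=\sup\{s\in(0,\tfrac12):(\theta-2s)\kappa(s)>\log b\}.$$
The function $\kappa$ is decreasing. We have $D(\theta,1)=\theta/2$ and $D(1,b)=1/(1+b)$. For $0<\theta\le1<b$, the number $D(\theta,b)$ is the unique root in $(0,\theta/2)$ of
$$\frac{\theta-2s}{1-2s}\,\log\frac{1-s}{s}=\log b .$$

**Corollary C.** Suppose that $n^{-1}\log\log\psi(n)\to\log b$ with $1\le b<\infty$. Suppose also that $b=1$, or that each $A\in\mathcal A$ has $o(n)$ runs meeting $[1,n]$. Then the dimension in Theorem A is $D(\sup_{A\in\mathcal A}\theta(A),b)$. In particular,
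$$\dim(J_\psi\cap F_\nu)=D\Big(\frac1{1+\alpha},b\Big),\qquad 
\dim(J_\psi\cap G_{\sigma,\ell})=D\Big(1-\limsup_k\frac{\ell_1+\dots+\ell_k}{\sigma_k+\ell_k},\,b\Big),$$
and the same holds with $\Lambda_\psi$ in place of $J_\psi$.

For $b=1$ and $\ell_k=k$ this gives (1.1) with $\beta=\liminf2\sigma_k/k^2$, and no limit needs to exist. For $b>1$ the two constraints interact. For example, $\beta=4$ and $b=\sqrt3$ give dimension $1/4$, whereas separately they give $3/8$ and $1/(1+\sqrt3)$.

The next result covers every case in which (1.1) is positive.

**Corollary D.**

1. Let $0<\alpha<\infty$ and $s=1/(2(1+\alpha))$. Then
$$\mathcal H^s(J\cap F_\nu)=\begin{cases}\infty&\text{if }\displaystyle\limsup_{n\to\infty}\frac{(1+2\alpha)^{\,n-\nu_n/\alpha}}{n\log n}=\infty,\\[2mm] 0&\text{otherwise.}\end{cases}$$
2. Let $\ell_k=k$, $2\sigma_k/k^2\to\beta\in(1,\infty)$ and $s=(\beta-1)/(2\beta)$. Form $K_n$ from $A=\bigcup_{k\ge3}[\sigma_k+2,\sigma_k+k-1]$. Then $\mathcal H^s(J\cap G_{\sigma,\ell})$ is infinite if $\sum\log n/K_n<\infty$, and zero otherwise. If $\sigma_k=\beta k^2/2+\xi k+O(1)$, it is infinite exactly when $\xi>-1-3\beta/2$.
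3. Always $\mathcal H^{1/2}(J\cap F_\nu)=\mathcal H^{1/2}(J\cap G_{\sigma,\ell})=0$.

Without monotonicity, the progressions must be far longer before the dimension drops.

**Theorem E.** Define $\omega,\omega'\in[1,\infty]$ by
$$\log\omega=\liminf_n\frac{\log\nu_n}n,\qquad \log\omega'=\limsup_k\frac{\log(\sigma_k+\ell_k)}{\sigma_k-\ell_1-\dots-\ell_{k-1}}.$$
Then $\dim(E\cap F_\nu)=1/(1+\omega)$ and $\dim(E\cap G_{\sigma,\ell})=1/(1+\omega')$. The same holds with $\Omega$ in place of $E$.

## 2. Preliminaries

Throughout, $0<s<1/2$. For a word $\mathbf a=(a_1,\dots,a_n)$, let $[\mathbf a]$ be its finite continued fraction and $I(\mathbf a)$ its cylinder interval. Define $Z(\mathbf a)\subset[1,n]$ in the same way as $Z(x)$. We use the standard estimates [Kh]
$$|I(\mathbf a)|\ge\frac12\prod_{i\le n}(a_i+1)^{-2},\qquad |x-[a_1,\dots,a_n]|\le\frac1{(a_1\cdots a_n)^2a_{n+1}}.\tag{2.1}$$
We also use the Hausdorff–Cantelli lemma: if $\sum_j|I_j|^t<\infty$, then the points lying in infinitely many $I_j$ form an $\mathcal H^t$-null set.

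Given $f_n\in\{0,1\}$ and real numbers $w_n$, write
$$S_n=\sum_{i\le n}(f_i-2s)w_i.$$
Summation by parts gives, for $p<q$,
$$S_q-S_p=(P_q-P_p)w_{p+1}-\sum_{m=p+2}^q(P_{m-1}-P_q)(w_m-w_{m-1}).\tag{2.2}$$

The proofs rest on two facts. First, with $w_n=\log a_n$, dimension $s$ corresponds to the inequalities $S_n\ge sw_{n+1}$. Second, $K_n$ is, up to a constant, the fastest growth that these inequalities allow a non-decreasing sequence $w_n$.

Borrowing a term from random walks, call $n\ge0$ a *ladder time* if $P_n=M_n$. If $p<q$ are consecutive ladder times, call $(p,q]$ a *gap* and write $\Delta=P_q-P_p$. The gap is *short* if $q=p+1$, and *long* otherwise. Let $R(n)$ be the number of runs of $A$ meeting $[1,n]$.

**Lemma 1.** (a) Suppose that there are only finitely many ladder times. Then $K_n$ is bounded. Moreover, for each large $p$ there are infinitely many $q>p$ with $P_q<P_m$ for all $p\le m<q$.

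Suppose instead that there are infinitely many, the first being $m_0$. Then $K_n=1$ for $n\le m_0$, and the following hold.

(b) For every gap, $p+1\notin A$ and $0\le\Delta\le1-2s$. For $p<n\le q$,
$$P_n\ge P_q=M_n,\qquad K_n=K_p(1+\Delta/s)\le\lambda K_p.$$
If the gap is short, $K_q=\lambda K_p$. If it is long, $q$ is the last element of a run.

(c) $\kappa(M_n-M_0)\le\log K_n\le\kappa(M_n-M_0)+(R(n)+1)\log\lambda$.

(d) The series $\sum\log n/K_n$ converges if its part over the long gaps converges.

*Proof.* We have $M_n=\min(P_n,M_{n+1})$, so $M_n=M_{n+1}$ unless $n$ is a ladder time. This gives the boundedness in (a), and $K_n=1$ for $n\le m_0$. If $p$ exceeds all ladder times, then $P$ does not attain its infimum on $[p,\infty)$. This gives the rest of (a).

(b) The same observation gives $M_n=P_q$ on $(p,q]$, and hence the formula for $K_n$. Thus $P_p\le P_q\le P_{p+1}$, which forces $p+1\notin A$ and $0\le\Delta\le1-2s$. In a short gap $\Delta=1-2s$. In a long gap $P_{q-1}>P_q$, so $q\in A$, while $q+1\notin A$ because $q$ is a ladder time.

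(c) By concavity, $\kappa\Delta\le\log(1+\Delta/s)\le\log\lambda$, with equality for short gaps. Sum over the gaps with $p<n$. At most $R(n)+1$ of them are long.

(d) If $n$ is large and lies in a short gap, the $n$-th term is at most $\lambda^{-1/2}$ times the preceding one. So the partial sums satisfy $\Sigma_N\le\lambda^{-1/2}\Sigma_N+O(1)$. ∎

If $2s<\theta(A)$, then $P_n\to\infty$ and $\liminf M_n/n=\theta(A)-2s$. There are then infinitely many ladder times, and (c) gives
$$\liminf_n n^{-1}\log K_n\ge(\theta(A)-2s)\kappa>0.\tag{2.3}$$

## 3. Sets of infinite measure

The next lemma is a variant of the standard estimate for Cantor sets; compare [Fa, Chapter 4].

**Lemma 2.** Let $f_n\in\{0,1\}$, $w_n\ge0$ and $\eta_n\ge1$. Choose digits successively. Suppose that, whatever the earlier choices, $a_n$ has exactly $N_n=\lceil e^{f_nw_n}\rceil$ permitted values, each with $\log(a_n+1)\le w_n+\eta_n$. Let $Y$ be the resulting set of irrationals. If
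$$S_n-sw_{n+1}\ge\sum_{i\le n+1}\eta_i-O(1),\tag{3.1}$$
then $\mathcal H^s(Y)=\infty$.

*Proof.* Let $\mu$ be the probability measure on $Y$ obtained by making each choice uniformly. By (2.1), permitted cylinders of order $n$ have length at least
$$\rho_n=\tfrac12\exp\Big(-2\sum_{i\le n}(w_i+\eta_i)\Big).$$
Let $I$ be an interval of length $r\in[\rho_{n+1},\rho_n)$. It meets at most two permitted cylinders of order $n$, and at most $3r/\rho_{n+1}$ of order $n+1$. Therefore
$$\mu(I)\le\frac3{N_1\cdots N_n}\min\Big\{1,\frac r{N_{n+1}\rho_{n+1}}\Big\}\le\frac{3r^s}{\Gamma_n},\qquad \Gamma_n=N_1\cdots N_n(N_{n+1}\rho_{n+1})^s.$$
Now
$$\log\Gamma_n\ge\big[S_n-s(2-f_{n+1})w_{n+1}\big]-2s\sum_{i\le n+1}\eta_i-1.$$
The bracket equals $S_n-sw_{n+1}$ if $f_{n+1}=1$, and $S_{n+1}$ if $f_{n+1}=0$. By (3.1) it is at least $\sum_{i\le n+1}\eta_i-O(1)$ in both cases. Since $2s<1$, we get $\Gamma_n\to\infty$.

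Hence $\mu(I)=o(|I|^s)$ uniformly as $|I|\to0$, and the mass distribution principle gives $\mathcal H^s(Y)=\infty$. ∎

**Proof of Theorem B(1).** Let $A$ be $s$-admissible. By Lemma 1(a), there are infinitely many ladder times.

*The weights.* Put $\eta_n=(d+2)\log(n+1)$. For a large constant $C$ define
$$g(t)=Ct+\frac1s\sum_{i\ge1}\eta_i\min\Big\{1,\frac{e\lambda t}{K_i}\Big\}\qquad(t>0).$$
By admissibility, $\sum\eta_i/K_i<\infty$. So $g$ is finite and increasing, and $g(t)/t$ is bounded and non-increasing. Termwise integration gives
$$s\int_0^t\frac{g(u)}u\,du-s\,g(t)=\sum_i\eta_i\log^+\frac{e\lambda t}{K_i}.\tag{3.2}$$

Set $w_n=g(1)$ for $n\le m_0$, and $w_n=g(K_p)$ on each gap $(p,q]$. Then $w_n$ is non-decreasing and $w_n\ge CK_n/\lambda$. Choose $C$ so large that $w_n\ge\log\psi(n)$ for every $n$.

Across a gap,
$$S_q-S_p=\Delta\, g(K_p)=s(K_q-K_p)\frac{g(K_p)}{K_p}\ge s\int_{K_p}^{K_q}\frac{g(u)}u\,du.$$
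Thus $S_p\ge s\int_0^{K_p}g(u)\,du/u-O(1)$ at every ladder time $p$.

For $p\le n<q$ we have $w_{n+1}=g(K_p)$ and $S_n=S_p+(P_n-P_p)g(K_p)\ge S_p$. Also $K_i\le\lambda K_p$ for all $i\le q$. So (3.2) with $t=K_p$ gives $S_n-sw_{n+1}\ge\sum_{i\le q}\eta_i-O(1)$, which implies (3.1).

*The digits.* For $n\notin A$ choose any integer $u_n\in[N_n,2N_n)$, where $N_n=\lceil e^{w_n}\rceil$. For $n\in A$ put $u_n=0$. Define
$$a_n=\sum_{j\le n}\binom{n-j+d-1}{d-1}u_j.$$
Then $\nabla^da_n=u_n$ for $n>d$, so $Z(x)=A$. The digits increase strictly, because $u_1>0$ and $d\ge2$.

For $n$ in a gap $(p,q]$ we have $a_n\ge u_{p+1}\ge e^{w_n}\ge\psi(n)$. For $n\le m_0$ the same holds with $u_1$ in place of $u_{p+1}$. Finally, $u_j\le3e^{w_n}$ for $j\le n$, so
$$a_n+1\le4n^de^{w_n}\le e^{w_n+\eta_n}.$$
Lemma 2 now applies, and $Y\subset J_\psi\cap X(\mathcal A)$. ∎

## 4. Proof of Theorem A

The next lemma uses Łuczak's idea [Lu] of covering by neighbourhoods of the convergents that precede large digits. Its exceptional set does not depend on the pattern, which is why uncountable families can be treated.

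**Lemma 3.** There is a set $\mathcal N_s$ with $\dim\mathcal N_s\le s$ and the following property. If $x\in\Omega\setminus\mathcal N_s$, $A\subset Z(x)$ and $w_n=\log a_n(x)$, then
$$S_n\ge sw_{n+1}\quad\text{for all large }n.\tag{4.1}$$

*Proof.* For $\mathbf a\in\mathbb N^n$ put
$$Q=\prod_{i\le n}a_i,\qquad Q'=\prod_{i\le n,\ i\notin Z(\mathbf a)}a_i,\qquad r(\mathbf a)=\min\{(Q')^{-1/s},Q^{-2}\}.$$
Let $\mathbf a$ consist of the first $n$ digits of $x$. If $S_n<sw_{n+1}$, then $Q'<(Q^2a_{n+1})^s$, so $|x-[\mathbf a]|\le r(\mathbf a)$ by (2.1). Let $\mathcal N_s$ be the set of $x\in\Omega$ for which this last inequality holds for infinitely many $n$.

Fix $\varepsilon>0$ and put $z=1+\zeta(1+\varepsilon)$. Given the earlier digits, at most one value of $a_i$ puts $i$ in $Z(\mathbf a)$. Hence
$$\sum_{\mathbf a\in\mathbb N^n}(Q')^{-1-\varepsilon}\le z^n.$$
Also $r(\mathbf a)^{s+\varepsilon}\le(Q')^{-1}Q^{-2\varepsilon}\le(Q')^{-1-\varepsilon}Q^{-\varepsilon}$.

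All sufficiently long prefixes of a point of $\Omega$ satisfy $Q^\varepsilon\ge(2z)^n$. The sum of $r(\mathbf a)^{s+\varepsilon}$ over such words of length $n$ is at most $2^{-n}$. So $\mathcal H^{s+\varepsilon}(\mathcal N_s)=0$ by the Hausdorff–Cantelli lemma. ∎

**Proof of Theorem A.** The lower bound follows from Theorem B(1).

Let $Y=\Lambda_\psi\cap X(\mathcal A)$. The set $\Lambda\setminus\Omega$ is countable, so $\dim Y\le1/2$ by Good's theorem. Suppose that $0<s<t<\dim Y$. Choose $x\in (Y\cap\Omega)\setminus(\mathcal N_s\cup\mathcal N_t)$ and $A\in\mathcal A$ with $A\subset Z(x)$. Put $w_n=\log a_n(x)$. It suffices to show that $A$ is $s$-admissible.

There are infinitely many ladder times. Otherwise Lemma 1(a) and (2.2) would give $S_q\le S_p$ for a fixed $p$ and infinitely many $q$, whereas $S_q\to\infty$ by (4.1).

The same argument applies with $t$ in place of $s$. So $\Phi(n)-2tn$ is bounded below, and $\theta(A)\ge2t>2s$. By (2.3), $\sum\log n/K_n<\infty$.

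For a gap $(p,q]$ with $p$ large, (2.2) and (4.1) give
$$S_q\le S_p+\Delta w_{p+1}\le S_p(1+\Delta/s)=S_pK_q/K_p.$$
Thus $S_q=O(K_q)$ along the ladder times. For large $n\in(p,q]$,
$$\log\psi(n)\le w_n\le w_{q+1}\le S_q/s=O(K_q)=O(K_n).\qquad∎$$

## 5. Proof of Theorem B(2)

**Step 1: a finer exceptional set.** Fix a rational $c>0$. For a strictly increasing word $\mathbf a$ of length $n$ and $2\le m\le n$, put
$$\pi_m=\mathbf 1_{\{m\in Z(\mathbf a)\}}+\frac1{a_m(\log a_m)^2}+\frac{m^c}{a_m}\Big(\frac{a_{m-1}}{a_m}\Big)^{m^c}.$$
The last term captures the constants that are discarded in the iterated summation of [NTW, Lemma 2.3].

Fix the earlier digits and sum over $a_m>a_{m-1}$. The first term contributes at most $1$. By comparison with integrals, the other two contribute at most $3$ and $1$. Since $5<e^2$, the numbers
$$\Pi(\mathbf a)=e^{-2n}a_1^{-2}\pi_2\cdots\pi_n$$
have a finite sum over all strictly increasing words.

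By the Hausdorff–Cantelli lemma, $\mathcal H^s$-almost every $x\in J$ satisfies, for each rational $c>0$,
$$|x-[a_1,\dots,a_n]|^s\ge\Pi(a_1,\dots,a_n)\quad\text{for all large }n.$$
Let $x\in J_\psi$ be such a point, and let $A\subset Z(x)$ have long runs, with rational constant $c$. It suffices to prove that $A$ is $s$-admissible.

Put $w_n=\log a_n(x)$. By (2.1), there is a constant $C$ such that for all large $n$
$$T_n:=C+\sum_{m=2}^n(2-\log\pi_m-2sw_m)\ \ge\ sw_{n+1}.\tag{5.1}$$
Keeping just one term of $\pi_m$ gives
$$T_m-T_{m-1}\le(f_m-2s)w_m+2+\gamma_m.\tag{5.2}$$
Here $\gamma_m=0$ for $m\in A$. For $m\notin A$ we may use either of
$$\text{(i) }\ \gamma_m=2\log w_m,\qquad\qquad\text{(ii) }\ \gamma_m=m^c(w_m-w_{m-1})-c\log m.$$

**Step 2: intervals ending with a run.** Let $p$ be large and $q>p$. Assume that $p+1\notin A$, that $q$ ends a run, and that $P_m\ge P_q$ for $p<m\le q$. Put $L=q-p$ and $\Delta=P_q-P_p$; here $\Delta$ may be negative.

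Call $m\in(p,q]\setminus A$ *high* if $m\ge p+2$ and $P_{m-1}-P_q\ge m^c$, and *low* otherwise.

The interval $(p,q]$ consists of stretches outside $A$, each followed by a complete run. Along such a stretch, $P_{m-1}-P_q$ increases by $1-2s$ at each step, and it is non-negative for $m\ge p+2$. So the stretch before the $k$-th run contains at most $2+h_k^c/(1-2s)$ low indices. Since $r_k\ge h_k^{2c}$ and $h_k>p$, for large $p$ we obtain
$$\#\{\text{low }m\}\le sL/2,\qquad 4\sum_{m\text{ low}}\log m\le L.$$
Next, $\log w_m\le2\log m+w_m/m^2$, and $w_m\le w_{q+1}\le T_q/s$. Hence
$$\sum_{m\text{ low}}2\log w_m\le L+\varepsilon T_q,\qquad\text{where }\ \varepsilon=\frac2s\sum_{p<m\le q}\frac1{m^2}<1.$$

Sum (5.2) over $(p,q]$, using (i) at low indices and (ii) at high indices. The terms $m^c(w_m-w_{m-1})$ are absorbed by the sum in (2.2). We get
$$(1-\varepsilon)T_q\le T_p+\Delta w_{p+1}+3L-c\sum_{m\text{ high}}\log m.$$

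If $\Delta<-sL$, then, since $sw_{p+1}\ge4$ for large $p$,
$$(1-\varepsilon)T_q\le T_p-L.\tag{5.3}$$

Suppose instead that $\Delta\ge-sL$. Then $(p,q]\setminus A$ has $2sL+\Delta\ge sL$ elements, so at least $sL/2$ indices are high. At least $sL/4$ of these exceed $p+sL/4\ge sq/4$. With $c'=cs/8$ and $p$ large, this gives
$$(1-\varepsilon)T_q\le T_p+\Delta w_{p+1}-c'L\log q.\tag{5.4}$$

**Step 3: there are infinitely many ladder times.** Suppose not, and fix a large $p$ with $p+1\notin A$. Each $q$ given by Lemma 1(a) lies in $A$, and it keeps its defining property when moved to the end of its run. So Step 2 applies to infinitely many $q$, always with $\Delta<0$. For large $q$, either (5.3) or (5.4) gives $T_q<0$. This contradicts (5.1).

**Step 4: admissibility.** Put $t_n=T_n/K_n$, and consider a gap $(p,q]$ with $p$ large.

If the gap is long, then (5.4) applies by Lemma 1(b). Since $\Delta w_{p+1}\le\Delta T_p/s$, division by $K_q$ gives
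$$(1-\varepsilon)t_q\le t_p-\delta,\qquad \delta=c'\sum_{p<n\le q}\frac{\log n}{K_n}.$$

If the gap is short, then (5.1) and (5.2) with (i) give
$$T_q\le\lambda T_p+2+2\log w_q\le\lambda T_p+2+2\log K_q+\frac{2T_q}{sK_q}.$$
For such a gap put $\delta=0$ and $\varepsilon=(2/s+2\log K_q)/K_q$. Then $(1-\varepsilon)t_q\le t_p+\varepsilon$.

In both cases,
$$(1-\varepsilon)(1+t_q)\le1+t_p-\delta.$$
The numbers $\varepsilon$ are summable over the gaps. For long gaps this follows from $\sum m^{-2}<\infty$. For short gaps it follows because $K_q\ge\lambda^j$ at the $j$-th short gap.

Therefore $t_q$ is bounded along the ladder times. Since $\delta\le t_p-t_q+\varepsilon(1+t_q)$ and $t_q>0$, the numbers $\delta$ are summable as well. Lemma 1(d) gives $\sum\log n/K_n<\infty$.

Finally, $\log\psi(n)\le w_n\le T_q/s=O(K_n)$ for large $n\in(p,q]$. So $A$ is $s$-admissible. ∎

## 6. The corollaries

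For $d=2$ we have $F_\nu=X(\mathcal A_F)$, where $\mathcal A_F$ consists of all patterns
$$\bigcup_{k\ge1}[n_k+2,h_k],\qquad n_k+2\le h_k=n_k+\nu_{n_k}-1<n_{k+1}.$$
Likewise $G_{\sigma,\ell}=X(\mathcal A_G)$, where $\mathcal A_G$ consists of the patterns $\bigcup_{k\ge j}[\sigma_k+2,\sigma_k+\ell_k-1]$ for $j\ge1$. In both families the run lengths tend to infinity, so $R(n)=o(n)$.

**Proof of Corollary C.** If $(\theta(A)-2s)\kappa>\log b$, then $A$ is $s$-admissible by (2.3).

Conversely, let $A$ be $s$-admissible. Then $M_0>-\infty$, so $\theta(A)\ge2s$. If $R(n)=o(n)$, Lemma 1(c) also gives $\log K_n\le\kappa P_n+o(n)$. Under either hypothesis of the corollary we obtain $(\theta(A)-2s)\kappa\ge\log b$. Since $(\theta-2s)\kappa(s)$ is strictly decreasing on $(0,\theta/2)$, Theorem A gives the first assertion.

The ratio $\Phi(n)/n$ is non-increasing along runs and non-decreasing between them. So in our two families $\theta(A)=\liminf_k\Phi(h_k)/h_k$.

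In $\mathcal A_F$ we have $\Phi(h_k)\le n_k+1$, so $\theta(A)\le1/(1+\alpha)$. Equality holds if $\nu_{n_k}/n_k\to\alpha$ and $h_{k-1}=o(n_k)$.

In $\mathcal A_G$, the number of elements of $A$ up to $\sigma_k+\ell_k-1$ is $\ell_1+\dots+\ell_k-O(k)$, and $k=o(\sigma_k)$. This gives the stated value of $\theta$. ∎

**Example.** For $b>1$ and short runs, the dimension is no longer a function of density. Take $d=2$ and $A=3\mathbb N$, so that each triple $a_{3k-2},a_{3k-1},a_{3k}$ is an AP. Then
$$K_{3k}^{1/k}=\frac{2-5s}s\quad(\tfrac14\le s<\tfrac13),\qquad K_{3k}^{1/k}=\frac{(1-s)(1-3s)}{s^2}\quad(s\le\tfrac14).$$
For $\psi(n)=\exp(b^n)$, Theorem A gives dimension $2/(5+b^3)$ when $b^3\le3$, and $1/(2+\sqrt{1+b^3})$ when $b^3\ge3$.

**Proof of Corollary D.** Take $\psi$ constant. In parts (1) and (2) all the patterns have long runs, so Theorem B applies. We first note that
$$\sum_k h_k(\log h_k)\,e^{-\kappa P_{h_k}}<\infty\quad\Longrightarrow\quad A\text{ is $s$-admissible}.\tag{6.1}$$
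Indeed, the hypothesis gives $P_{h_k}\to\infty$, and hence $P_n\to\infty$. By Lemma 1(b) and (c), a long gap ends at some $h_k$, and on it $K_n\ge e^{\kappa(P_{h_k}-M_0)}$. Now apply Lemma 1(d).

(1) Here $\lambda=1+2\alpha$ and $2s/(1-2s)=1/\alpha$. Put $y_n=\lambda^{n-\nu_n/\alpha}$. For $A\in\mathcal A_F$ we have $r_k=\nu_{n_k}-2$ and
$$P_{h_k}=(1-2s)\Big(n_k-\frac{\nu_{n_k}}\alpha\Big)+1+2s-\sum_{j<k}r_j.$$
So $e^{\kappa P_{h_k}}$ is a constant multiple of $y_{n_k}\exp(-\kappa\sum_{j<k}r_j)$.

Suppose that $y_n/(n\log n)$ is unbounded. Whenever $y_n\ge1$ we have $\nu_n\le\alpha n$. We can therefore choose $n_k$ inductively so that $e^{\kappa P_{h_k}}\ge2^kh_k\log h_k$. By (6.1), the measure is infinite.

Suppose that $y_n=O(n\log n)$ and that some $A\in\mathcal A_F$ is $s$-admissible. Since $r_j\to\infty$, Lemma 1(c) gives
$$K_{n_k}\le K_{h_k}=O(\lambda^ke^{\kappa P_{h_k}})=O(n_k\log n_k).$$
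The sums $\sum_{n_k/2<n\le n_k}\log n/K_n$ are then bounded away from zero, which contradicts admissibility. So the measure is zero.

(2) Changing finitely many elements of $A$ changes $P_n$ by a constant for large $n$. It therefore changes $K_n$ only by a bounded factor, and the series criterion follows from Theorem B.

Let $\sigma_k=\beta k^2/2+\xi k+O(1)$, and index the runs so that $h_k=\sigma_k+k-1$. Since $1-2s=1/\beta$,
$$P_{h_k}=\frac{h_k}\beta-\frac{(k-1)(k-2)}2=\Big(\frac{\xi+1}\beta+\frac32\Big)k+O(1).$$
If the coefficient of $k$ is positive, (6.1) applies. Otherwise $M_n$ is bounded above, so $K_n$ is bounded and the series diverges.

(3) Let $x\in J$ and $n+1\in Z(x)$. Then $a_{n+1}$ is determined by $a_1,\dots,a_n$, and (2.1) gives
$$|x-[a_1,\dots,a_{n+1}]|^{1/2}\le(a_1\cdots a_n)^{-1}a_n^{-3/2}.$$
Apply $\sum_{m>a}m^{-5/2}\le\frac23a^{-3/2}$ repeatedly. The sum of the right side over $a_1<\dots<a_n$ is at most $(2/3)^{n-1}\zeta(5/2)$. By the Hausdorff–Cantelli lemma, $Z(x)$ is finite for $\mathcal H^{1/2}$-almost every $x\in J$. ∎

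## 7. Proof of Theorem E

Let $d=2$. Call $B_k=[\sigma_k,h_k]$, with $h_k=\sigma_k+\ell_k-1$, the $k$-th block. Let $U(n)$ count the indices in $[1,n]$ that lie in no block. Then $U(h_k)+1=\sigma_k-\sum_{j<k}\ell_j$.

Since $E\subset\Omega$, it suffices to prove the upper bounds in $\Omega$ and the lower bounds in $E$.

**Upper bounds.** We claim that if some $x\in\Omega\cap G_{\sigma,\ell}$ lies outside $\mathcal N_s$, then $\omega'\le\lambda$.

Discarding finitely many blocks does not change $\omega'$. So assume that every block has length at least $8/s$, and that on it the digits of $x$ form an AP with all terms at least $4$. Apply Lemma 3 with $A=\bigcup_k[\sigma_k+2,h_k]$.

Let $H$ be the largest digit on $B_k$. At least half of the digits on $B_k$ are at least $H/2\ge\sqrt H$. Therefore
$$\sum_{i\in B_k}f_iw_i\le2\log H\le\frac8{\ell_k}\sum_{i\in B_k}w_i\le s\sum_{i\in B_k}w_i.$$
So $S_n$ decreases by at least $s\ell_k$ across $B_k$. At a large index $n$ outside the blocks, (4.1) gives $S_n=S_{n-1}+(1-2s)w_n\le\lambda S_{n-1}$.

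Thus $S_n+s(n-U(n))$ does not increase across a block, and it is multiplied by at most $\lambda$ at every other large index. Since $S_n>0$ for large $n$, we get $h_k=O(\lambda^{U(h_k)})$. This proves the claim.

The inequality $\omega'\le\lambda$ is equivalent to $s\le1/(1+\omega')$. Together with $\dim\Omega=1/2$, this gives the upper bound for $G_{\sigma,\ell}$.

Each $x\in F_\nu$ lies in some $G_{\sigma,\ell}$ with $\ell_k=\nu_{\sigma_k}$, and any such system of blocks has $\omega'\ge\omega$. Since $\mathcal N_s$ does not depend on the blocks, the upper bound for $F_\nu$ follows too.

**Lower bounds.** Let $0<s<1/(1+\omega')$, and choose $\omega'<\tau_0<\tau<\lambda$. Then $h_k=O(\tau_0^{U(h_k)})$. On $B_k$ we have $n\le h_k$ and $U(n)=U(h_k)$. Between $B_k$ and $B_{k+1}$ we have $n\le h_k+U(n)$. Hence $n=O(\tau_0^{U(n)})$ for all $n$.

Apply Lemma 2 with $\eta_n=3$ and the following data.

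- On the blocks, take $f_n=0$, $w_n=\log(2n)$ and $a_n=2n$.
- Off the blocks, take $f_n=1$, $w_n=C\tau^{U(n)}$ and $a_n=2u+1$, where $u$ is any integer in $[N_n,2N_n)$.

For large $C$ the ranges used off the blocks are pairwise disjoint, so $Y\subset E\cap G_{\sigma,\ell}$. Moreover,
$$S_n-sw_{n+1}-3(n+1)\ge C\tau^{U(n)+1}\Big(\frac{1-2s}{\tau-1}-s\Big)-O(n\log n).$$
The bracket is positive because $\tau<\lambda$, and $n\log n=o(\tau^{U(n)})$. So (3.1) holds, and $\dim(E\cap G_{\sigma,\ell})\ge s$.

For $F_\nu$, choose $\sigma_k$ with $\sigma_k^{-1}\log\nu_{\sigma_k}\to\log\omega$, and put $\ell_k=\nu_{\sigma_k}$. Take the sequence so sparse that the blocks are disjoint and $\sum_{j<k}\ell_j=o(\sigma_k)$. Then $G_{\sigma,\ell}\subset F_\nu$ and $\omega'=\omega$. ∎
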